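# The optimal rate of convergence and the current of the condensate in non-reversible zero-range processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider condensing zero-range processes on a fixed finite set, for every irreducible underlying walk and every stickiness parameter $\alpha\ge1$. We determine the exact order of the total variation distance between the trajectory of the condensate and its limiting Markov chain. The upper bound is uniform over all initial configurations. The limiting chain is always reversible. We show that the condensate nevertheless carries a net current, compute its asymptotics, and prove that its leading term vanishes if and only if the trace of the walk on the condensing sites is reversible.

## 1. Introduction

A metastable system stays for long periods near one of finitely many states and moves between them only rarely. The potential theoretic approach [BEGK], the martingale approach [BL1] and the resolvent approach [LMS2] describe this motion by a limiting Markov chain. Condensing zero-range processes have been a basic example for the last two.

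On a fixed finite set, the condensate of $N$ particles moves on the time scale $N^{1+\alpha}$, with rates proportional to the capacities of the underlying walk. Beltrán and Landim [BL2] proved this for reversible walks and $\alpha>1$. Landim [La] treated the totally asymmetric walk on a ring for $\alpha>3$, and Seo [Se] treated every irreducible walk for $\alpha>2$. Landim, Marcondes and Seo [LMS1, LMS2] settled the critical case $\alpha=1$ for symmetric walks. Kim and Lee [KL] obtained a non-reversible two-species version for $\alpha>1$. The shorter, diffusive time scale is studied in [BJL, BCL].

These theorems leave two questions open. They give no rate of convergence. Moreover, as noted in [La], the limit is reversible even when all particles move in one direction, so it does not tell whether the condensate drifts. We answer both questions for every irreducible walk and every $\alpha\ge1$.

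First, we strengthen the main theorem of [Se] to a total variation estimate on path space, valid from every initial configuration, with a matching lower bound (Theorem 3.1). Second, we compute the first correction to the jump rates (Theorem 3.2). For $\alpha\geq 2$ it is a pure change of speed. Third, we find the asymptotics of the antisymmetric part of the rates (Theorem 3.3). For $\alpha>1$ it lives on the scale $N^{-2\alpha}$, and it is produced by configurations with three macroscopically occupied sites.

Several tools come from earlier work. The decomposition into cells and the sector condition are from [La, Se], and the profile $V$ is from [BL2]. Harmonic projections of configurations and the operator $\mathcal A_B$ appear in [BJL, BCL]. Approximating equilibrium potentials in energy norm is the method of [KS, KL]. Labelling a trajectory by its last visited state is standard in transition path theory [EV]. Positivity of a Jacobian is proved by the Radó–Kneser–Choquet argument; see [AN].

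*Organization of the article.* Sections 2 and 3 contain the model and the results, and Section 4 contains basic inequalities. Theorem 3.1 is proved in Section 5 from estimates postponed to Sections 6 and 7. Theorem 3.2 is proved in Section 6, and Theorem 3.3 in Section 8.

## 2. Zero-range processes

### 2.1. Underlying random walk

Let $S$ be a set of $\kappa$ sites and let $L_X\phi(u)=\sum_v r(u,v)[\phi(v)-\phi(u)]$ be an irreducible generator. Normalize its invariant measure by $\max m=1$. Put $S_\star=\{m=1\}$ and assume $\kappa_\star=|S_\star|\ge2$. A superscript $*$ refers to the adjoint rates $r^*(u,v)=m(v)r(v,u)/m(u)$. The form
$$D(\phi,\psi)=-\sum_u m(u)\phi(u)L_X\psi(u)$$
vanishes when either argument is constant, and $D(\phi,\phi)\asymp(\max\phi-\min\phi)^2$.

Let $h_{x,y}(u)$ be the probability that the walk from $u$ hits $x$ before $y$. The capacity
$$\operatorname{cap}(x,y)=D(h_{x,y},h_{x,y})=D(h^*_{x,y},h_{x,y})$$
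is symmetric and is the same for the adjoint walk [GL].

For $B\subset S_\star$ and $\phi,\psi\in\mathbb R^B$, define $D_B(\phi,\psi)$ by applying $D$ to any extension of $\phi$ and the harmonic extension of $\psi$. This is the form of the trace of the walk on $B$. The trace has rates $r_B(u,v)=-D_B(\mathbf 1_u,\mathbf 1_v)$ and uniform invariant measure.

### 2.2. Zero-range process

Fix $\alpha\ge1$. Let $a(0)=1$, $g(0)=0$, and $a(n)=n^\alpha$, $g(n)=a(n)/a(n-1)$ for $n\ge1$. Let $\mathcal H_N$ be the set of configurations of $N$ particles on $S$, and let $e_u$ denote one particle at $u$. The process $\eta(t)$ has generator and invariant weight
$$\mathscr Lf(\eta)=\sum_{u,v}g(\eta_u)r(u,v)[f(\eta-e_u+e_v)-f(\eta)],\qquad w(\eta)=\prod_u\frac{m(u)^{\eta_u}}{a(\eta_u)}.$$
Put $Z_N=w(\mathcal H_N)$ and $\mu_N=w/Z_N$. Inner products and norms are those of $L^2(w)$. We write $\mathscr D(f,f')=\langle f,-\mathscr Lf'\rangle$ and $\mathscr D(f)=\mathscr D(f,f)$. Constants $c,C>0$ depend only on $S,r,\alpha$ and on indicated subscripts, and $N$ is always large.

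### 2.3. Equilibrium potentials and fluxes

Let $\xi^x=Ne_x$ and $\mathcal V=\{\xi^x:x\in S_\star\}$. Let $\tau$ be the hitting time of $\mathcal V$, and put $\mathbf h_x(\eta)=\mathbb P_\eta[\eta(\tau)=\xi^x]$. For distinct $x,y\in S_\star$ define
$$\Phi_{x,y}=w(\xi^x)\,\mathscr L\mathbf h_y(\xi^x)=-\mathscr D(f,\mathbf h_y),\qquad r_N(x,y)=\kappa_\star\Phi_{x,y}/Z_N. \tag{2.1}$$
Here $f$ is any function that agrees with $\mathbf h_x$ on $\mathcal V$.

## 3. Main results

### 3.1. Location of the condensate

For $t\ge\tau$, let $Y_N(t)$ be the site of $S_\star$ that most recently held all particles. For $t<\tau$, put $Y_N(t)=Y_N(\tau)$. The long-run number of jumps of $Y_N$ from $x$ to $y$ per unit time is $r_N(x,y)/\kappa_\star$. Define
$$\Gamma_k=\sum_{j=0}^k\frac1{a(j)},\quad \Gamma_k^{(2)}=\sum_{j=0}^k\frac{(1+j)^2}{a(j)},\quad \theta_N=N^{1+\alpha}\Gamma_N,\quad \delta_N=\frac{N^2}{\theta_N},\quad \varrho_N=\frac{\Gamma^{(2)}_N}{N^2\Gamma_N}.$$
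Then $\varrho_N$ is of order $\delta_N$ for $\alpha<3$, of order $N^{-2}\log N$ for $\alpha=3$, and of order $N^{-2}$ for $\alpha>3$.

Put $W_N(t)=Y_N(\theta_Nt)$. The limiting chain on $S_\star$ has rates
$$\mathfrak a(x,y)=\operatorname{cap}(x,y)/I_\alpha,\qquad I_\alpha=\int_0^1s^\alpha(1-s)^\alpha ds .$$
Let $\operatorname{dist}_T(\eta)$ be the total variation distance between $(W_N(t))_{t\le T}$ under $\mathbb P_\eta$ and this chain with initial law $(\mathbf h_x(\eta))_{x\in S_\star}$.

Let $\nu_N(u)$ be the mean of the law on $\{0,\dots,N\}$ proportional to $m(u)^j/a(j)$. Write $\nu_N^\star$ for its value on $S_\star$ and $\nu_N=\sum_u\nu_N(u)$. Set
$$\mathfrak b_N=2\alpha+1+(\alpha+1)\nu_N-(3\alpha+2)\nu_N^\star,\qquad \varepsilon_N=\delta_N+|\mathfrak b_N|/N .$$

### 3.2. Rate of convergence

**Theorem 3.1.** *Let $\alpha\ge1$, $T>0$ and $x\in S_\star$. Then*
$$c_T\,\varepsilon_N\le\operatorname{dist}_T(\xi^x)\le\max_{\eta\in\mathcal H_N}\operatorname{dist}_T(\eta)\le C(1+T)\,\varepsilon_N .$$
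*If the rates $\mathfrak a$ are replaced by $\theta_Nr_N$, the upper bound becomes $C(1+T)\delta_N$. Under $\mathbb P_{\xi^x}$, no time-homogeneous Markov chain started at $x$ is closer to $(W_N(t))_{t\le T}$ than $c_T\delta_N$.*

The order of $\varepsilon_N$ is as follows.

| $\alpha=1$ | $1<\alpha<2$ | $\alpha=2$ | $\alpha>2$ |
|---|---|---|---|
| $1/\log N$ | $N^{1-\alpha}$ | $N^{-1}\log N$ | $N^{-1}$ |

For $\alpha=2$ this follows from $\mathfrak b_N=(3\kappa_\star-8)\nu_N^\star+O(1)$. The last entry has one exception: if $\lim\mathfrak b_N=0$, then $\varepsilon_N\asymp N^{1-\alpha}$. This can happen only if $\kappa_\star=2$ and $\alpha<3$, because $\mathfrak b_N\ge2\alpha+1+[(\alpha+1)(\kappa_\star-2)-\alpha]\nu_N^\star$ and $\nu_N^\star<1$ for $\alpha\ge3$.

**Theorem 3.2.** *For $\alpha\ge1$ and distinct $x,y\in S_\star$,*
$$\theta_Nr_N(x,y)=\mathfrak a(x,y)\,(1+\mathfrak b_N/N)+O(\varrho_N).$$

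### 3.3. Current of the condensate

For a triple $B=\{x,y,z\}\subset S_\star$, put $\mathfrak j(x,y,z)=r_B(x,y)-r_B(y,x)$. This is the current of the trace walk around $B$, and it is an alternating function of $x,y,z$. On the triangle $\Sigma_B=\{p\in(0,1)^B:p_x+p_y+p_z=1\}$ consider
$$\mathcal A_B=\sum_{u,v\in B}r_B(u,v)\Big[\tfrac12(\partial_v-\partial_u)^2+\frac{\alpha}{p_u}(\partial_v-\partial_u)\Big].$$
Let $V(s)=I_\alpha^{-1}\int_0^st^\alpha(1-t)^\alpha dt$. We show in Section 8 that for each $u\in B$ there is a unique $H_u\in C(\overline{\Sigma}_B)$ with $\mathcal A_BH_u=0$ in $\Sigma_B$ and $H_u=V(p_u)$ on the boundary. Define
$$J_B=\int_{\Sigma_B}(p_xp_yp_z)^{-\alpha}\det\frac{\partial(H_x,H_y)}{\partial(p_x,p_y)}\,dp_x\,dp_y .$$
Since $H_x+H_y+H_z=1$, this does not depend on the labelling of $B$.

**Theorem 3.3.** *Let $\alpha\ge1$. Then $27^\alpha/2\le J_B<\infty$, and for distinct $x,y\in S_\star$,*
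$$\lim_{N\to\infty}N^{2\alpha}\Gamma_N^2\,[r_N(x,y)-r_N(y,x)]=\sum_{z\in S_\star\setminus\{x,y\}}\mathfrak j(x,y,z)\,J_{\{x,y,z\}} .$$
*These limits all vanish if and only if the trace of the walk on $S_\star$ is reversible.*

For example, take the totally asymmetric walk with unit rates on a ring of $\kappa\geq 3$ sites. All triples have the same constant $J$, and the limit for $y=x+n$, $1\le n<\kappa$, is $(\kappa-2n)J$. Thus the condensate drifts in the direction of the particles.

### 3.4. Formulation in terms of valleys

**Corollary 3.4.** *Let $\alpha\ge1$ and $\ell_N\le N/4$. Let $\mathcal E_N^x\subset\{\eta_x\ge N-\ell_N\}$, $x\in S_\star$, be arbitrary sets, and let $\Delta_N$ be the complement of their union. Put $\Psi=x$ on $\mathcal E_N^x$ and $\Psi=0$ on $\Delta_N$. Let $t_1,\dots,t_n$ lie in a compact set $K\subset(0,\infty)$. For every starting point in $\mathcal E^x_N$, the law of $(\Psi(\eta(\theta_Nt_i)))_{i\le n}$ is within*
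$$C_{n,K}\big[\varepsilon_N+\mu_N(\Delta_N)+(\ell_N/N)^c\big]$$
*of the corresponding law of the limiting chain started at $x$.*

For $\alpha>1$ we have $\Gamma_N=\Gamma_\infty+O(\delta_N)$, so the corollary contains the main theorem of [Se]. The growth conditions imposed there on the valleys are replaced by $\ell_N=o(N)$ and $\mu_N(\Delta_N)\to0$.

## 4. Sector condition and Hardy inequality

All statements in Sections 4–6 hold for the adjoint process as well.

### 4.1. Cells

The *cell* of $\zeta\in\mathcal H_{N-1}$ is $\{\zeta+e_u:u\in S\}$. Its configurations have weights comparable to $w(\zeta)$. Put $f_\zeta(u)=f(\zeta+e_u)$ and $|\nabla f|=\max f_\zeta-\min f_\zeta$. Since $w(\zeta+e_u)g(\zeta_u+1)=w(\zeta)m(u)$,
$$\mathscr D(f,f')=\sum_\zeta w(\zeta)D(f_\zeta,f'_\zeta),\qquad \mathscr D(f)\asymp\sum_\zeta w|\nabla f|^2,\qquad \mathscr D(f,f')^2\le C\mathscr D(f)\mathscr D(f'). \tag{4.1}$$
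The last bound is the sector condition.

We drop the subscript $\zeta$. In a sum over cells, a function stands for its value at $\zeta+e_{u_0}$, with $u_0$ fixed. A sum of gradients over a set runs over the cells that meet the set. In either argument of $D$ we have the product rule
$$D(ff',\psi)=fD(f',\psi)+f'D(f,\psi)+O(|\nabla f||\nabla f'||\nabla\psi|). \tag{4.2}$$

Let $h$ be the equilibrium potential between two sets, and let $f$ have the same boundary values. Then $\mathscr D(h)=\mathscr D(f,h)$, so
$$\mathscr D(h)\le C\mathscr D(f). \tag{4.3}$$

We also need a Caccioppoli inequality. If $\chi\ge0$ and $\mathscr D(\chi^2(f-F),f)=0$, then, with extrema taken over each cell,
$$\sum w(\min\chi)^2|\nabla f|^2\le C\sum w\big[(\max\chi)^2|\nabla F|^2+|\nabla\chi|^2\max(f-F)^2\big]. \tag{4.4}$$
To see this, put $\varphi=f-F$ and $\chi_-=\min\chi$. On a cell, $\chi^2\varphi=\chi_-^2\varphi+O\big((\chi_-+|\nabla\chi|)|\nabla\chi|\max|\varphi|\big)$. Insert this in (4.1), and use Young's inequality and $|\nabla\varphi|\le2\max|\varphi|$.

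### 4.2. Tubes and their weights

Let $d(\eta)=1+\min_{x\in S_\star}(N-\eta_x)$, and let $\mathcal R_k=\{k\le d<2k\}$ for dyadic $k\le N+1$. For a pair $E=\{x,y\}\subset S_\star$ put
$$\sigma_E=1+N-\eta_x-\eta_y,\qquad t_E=\eta_x\eta_y/N,\qquad \mathcal T^E_\epsilon=\{\sigma_E\le\epsilon t_E\},\qquad \mathcal T_\epsilon=\bigcup_E\mathcal T_\epsilon^E .$$
For small $\epsilon$ the tubes are disjoint, $d\asymp t_E$ on $\mathcal T_\epsilon^E$, and the neighbours of $\mathcal T^E_\epsilon$ lie in $\mathcal T^E_{3\epsilon}$. Let $\mathcal M_\lambda=\{\sigma_E\ge\lambda N\text{ for all }E\}$, and set
$$\Omega_i=N^{-i\alpha}\,\Gamma_N^{\kappa_\star-i}\prod_{u\notin S_\star}\sum_{j=0}^N\frac{m(u)^j}{a(j)} .$$
Thus $N\Omega_{i+1}=\delta_N\Omega_i$ and $\Omega_2/N=\Omega_1/\theta_N$.

**Lemma 4.1.** *For small $\epsilon,\lambda>0$:*

1. $w(\mathcal R_k)\le CN\Omega_2(k/N)^{1-\alpha}$.
2. $w(\mathcal R_k\setminus\mathcal T_\epsilon)\le C_\epsilon N^2\Omega_3(k/N)^{3/2-2\alpha}$ *and* $w(\mathcal M_\lambda)\le C_\lambda N^2\Omega_3$.
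3. $\sum_{\mathcal R_k\cap\mathcal T^E_\epsilon}w\,N^{-2-2\alpha}t_E^{2\alpha-2}\sigma_E^2\le C(k/N)\,\varrho_N\Omega_2/N$.
4. $Z_N=\kappa_\star\Omega_1[1+\alpha(\nu_N-\nu_N^\star)/N+O(\varrho_N)]$.

*Proof.* Configurations whose most occupied site lies outside $S_\star$ have exponentially small total weight. Otherwise, that site contributes a factor $O(N^{-\alpha})$, and on $\mathcal R_k$ every other site holds at most $2k$ particles.

Summing over one such site gives $O(\Gamma_k)$ in $S_\star$ and $O(1)$ outside $S_\star$. If the site must hold at least $ck$ particles, these bounds become $O(k^{1-\alpha})$ and $O(e^{-ck})$. For large $k$, one site must hold at least $ck$ particles, which proves (1). Outside $\mathcal T_\epsilon$, either two sites of $S_\star$ or one site outside $S_\star$ must hold $c_\epsilon k$ particles. This gives the bound $C_\epsilon N^{-\alpha}k^{2-2\alpha}\Gamma_k^{\kappa_\star-3}$. Since $\Gamma_N/\Gamma_k\le C\log(4N/k)$ and $\mathcal M_\lambda\subset\{d\geq\lambda N\}\setminus\mathcal T_\lambda$, part (2) follows.

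The sum in (3) is at most $CN^{-2-3\alpha}k^{\alpha-1}\Gamma_k^{\kappa_\star-3}\Gamma_k^{(2)}$. Now use $k^{\alpha-1}\Gamma_k^{(2)}\le C(k/N)^2N^{\alpha-1}\Gamma_N^{(2)}$.

For (4), the set $\{d\ge N/4\}$ has weight $O(\delta_N\Omega_1)$ by (1). Near $\xi^x$, expand $\eta_x^{-\alpha}$ to second order in $(N-\eta_x)/N$ and sum over the other coordinates. Under the normalized product weights on $\{0,\dots,N\}$, each coordinate has second moment $O(N^2\varrho_N)$. This bounds both the Taylor remainder and the error from extending the sum to the full product. ∎

### 4.3. Hardy inequality

**Lemma 4.2.**

1. *If $f$ vanishes on the configurations supported on $S_\star$, then $\|f\|^2\le C\mathscr D(f)$.*
2. *If $f$ vanishes on $\mathcal V$, then $\sum_{d\le R}wf^2\le CR^2\mathscr D(f)$ for all $R\ge1$. In particular, $\|f\|^2\le CN^2\mathscr D(f)$.*

*Proof.* Move the particles outside $S_\star$ one at a time to a fixed site of $S_\star$. This gives configurations $\eta=\eta^0,\eta^1,\dots,\hat\eta$. We have $w(\eta)\le e^{-cj}(1+j)^\alpha w(\eta^j)$, and at most $(1+j)^\kappa$ starting points give the same $\eta^j$. The Cauchy–Schwarz inequality with weights $(1+j)^2$ yields, for every $f$,
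$$\|f\|^2\le C\mathscr D(f)+C\sum_{\eta\text{ supported on }S_\star}wf^2. \tag{4.5}$$
This proves (1).

A nonincreasing weight on an interval of length $R$ has Poincaré constant at most $R^2$, as one sees by comparing with the value at the left endpoint. The same holds for products of such weights. Apply this to the boxes $Q_R=\{\eta_u<R\text{ for all }u\ne x\}$, for dyadic $R\le N/\kappa$. On these boxes $a(\eta_x)\asymp N^\alpha$.

We have $w(Q_R)\le C(R/R')w(Q_{R'})$ for $R'\le R$. Hence the means of $f$ over $Q_R$ and $Q_{R/2}$, taken with the product weights, differ by at most $CR[\mathscr D(f)/w(Q_R)]^{1/2}$. The mean over $Q_1$ is zero. Summing over the scales gives $\sum_{Q_R}wf^2\le CR^2\mathscr D(f)$.

It remains to bound $\|f\|$. Let $R$ be the largest of these scales. Given $\eta$ supported on $S_\star$, let $x$ be its most occupied site. Reduce the other coordinates modulo $R$, one after another, by moving particles to $x$. This path has length at most $N$, and its weights are at least $cw(\eta)$. Each step is used by $O(N)$ paths, and each endpoint in $Q_R$ by $O(1)$ paths. So the last sum in (4.5) is at most $CN^2\mathscr D(f)$. ∎

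## 5. Metastability of non-reversible zero-range processes

Let $F^0_x=\vartheta(\eta_x/N)$, where $\vartheta:[0,1]\to[0,1]$ is smooth, vanishes on $[0,1/2]$, and equals $1$ on $[3/4,1]$. In this section we use Theorem 3.2 and the next two propositions, which are proved in Sections 6 and 7.

**Proposition 5.1.** $\sum w|\mathbf h_x-F_x^0|\le C\delta_N\Omega_1$.

**Proposition 5.2.** *For all $\eta\in\mathcal H_N$ and $x\in S_\star$, we have $\mathbb E_\eta[\tau]\le CN^2$ and $1-\mathbf h_x(\eta)\le C(1-\eta_x/N)^c$.*

The sum $\sum wF^0_x$ does not depend on $x$, and $\sum_x\mathbf h_x=1$. Hence Proposition 5.1 and Lemma 4.1(1) give
$$\langle\mathbf h_x^*,1-\mathbf h_x\rangle\le C\delta_N\Omega_1,\qquad \langle\mathbf h_x^*,\mathbf h_x\rangle=(1+O(\delta_N))Z_N/\kappa_\star,\qquad \|\mathbf h_x\|^2\asymp\Omega_1. \tag{5.1}$$
Put $\Phi_x=\sum_{y\ne x}\Phi_{x,y}$ and $\lambda_x=\sum_{y\ne x}r_N(x,y)$. By Theorem 3.2, $\Phi_x\asymp\Omega_2/N$ and $\lambda_x\asymp1/\theta_N$.

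### 5.1. One sojourn

Start from $\xi^x$, and let $\Theta$ be the first jump time of $Y_N$. Write $\Theta=\Theta'+\Theta''$, where $\Theta'$ is the last departure time from $\xi^x$ before $\Theta$. Excursions from $\xi^x$ are independent. Hence $\Theta'$ is independent of $(\Theta'',Y_N(\Theta))$, and $Y_N(\Theta)=y$ with probability $r_N(x,y)/\lambda_x$.

**Lemma 5.3.** *The law of $(\Theta,Y_N(\Theta))$ is within $C\delta_N$ in total variation of the law of the first jump of the chain with rates $r_N$. The law of $\Theta'$ is within $C\delta_N$ of $\operatorname{Exp}(\lambda_x)$.*

*Proof.* Write $\xi=\xi^x$ and $\mathbf h=\mathbf h_x$. Let $P_t$ be the semigroup killed on $\mathcal V\setminus\{\xi\}$. Let $G$ be the Green operator of the process killed on all of $\mathcal V$. Lemma 4.2 gives $\|G\|\le CN^2$.

For $0\le\lambda\le2\lambda_x$, put $\varphi=(1-\lambda G)^{-1}\mathbf h$ and $\varphi^*=(1-\lambda G^*)^{-1}\mathbf h^*$. Then $\varphi(\xi)=1$ and $\|\varphi-\mathbf h\|\le C\delta_N\Omega_1^{1/2}$. Also $-\mathscr L\varphi=\lambda\varphi$ off $\mathcal V$. Since $\mathscr D(\mathbf h^*,\varphi)=\Phi_x$, this equation holds at $\xi$ exactly when $\lambda\langle\mathbf h^*,\varphi\rangle=\Phi_x$. By (5.1) and continuity, there is a solution $\lambda=(1+O(\delta_N))\lambda_x$. As $\langle\varphi^*,\mathbf h\rangle=\langle\mathbf h^*,\varphi\rangle$, the function $\varphi^*$ is an adjoint eigenfunction for the same $\lambda$.

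Let $f$ vanish on $\mathcal V\setminus\{\xi\}$, and write $f=f(\xi)\mathbf h+f_0$. Then $\mathscr D(f_0)=\mathscr D(f_0,f)$. So (4.1) and Lemma 4.2 give $\|f_0\|\le CN\mathscr D(f)^{1/2}$. This has two consequences.

- If $\langle\varphi^*,f\rangle=0$, then $\|f\|\le C\|f_0\|$. Hence $P_t$ contracts this invariant subspace by the factor $e^{-ct/N^2}$.
- For every $f$, we have $\Omega_1^{1/2}|f(\xi)|\le C\|f\|+CN\mathscr D(f)^{1/2}$.

By the sector condition, $P_t$ is a holomorphic contraction semigroup in a sector independent of $N$ [Ka, IX.1.6]. Thus $\mathscr D(P_tf)\le C\|f\|^2/t$. The second consequence now gives $|P_{N^2}f(\xi)|\le C\Omega_1^{-1/2}\|f\|$. Decomposing $f$ along $\varphi$ and the invariant subspace, we obtain for $t\ge N^2$
$$P_tf(\xi)=e^{-\lambda t}\frac{\langle\varphi^*,f\rangle}{\langle\varphi^*,\varphi\rangle}+O\big(\Omega_1^{-1/2}\|f\|e^{-ct/N^2}\big). \tag{5.2}$$

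Let $k=\mathbf 1_\xi/w(\xi)$. The density of $\Theta'$ is $\Phi_xP_tk(\xi)$. By duality, $\|P_{N^2}k\|\le C\Omega_1^{-1/2}$. Apply (5.2) to $f=P_{N^2}k$. For $t\ge2N^2$ the density equals
$$(1+O(\delta_N))\lambda e^{-\lambda t}+O(\lambda e^{-ct/N^2}).$$
It has total mass one and $\lambda N^2\asymp\delta_N$, so the assertion on $\Theta'$ follows.

Time reversal of the excursions gives $\mathbb E[\Theta'']\le\langle\mathbf h^*,1-\mathbf h\rangle/\Phi_x$. By (5.1) this is at most $CN^2$. Shifting $\operatorname{Exp}(\lambda_x)$ by $s$ changes it by at most $\lambda_xs$ in total variation. Independence completes the proof. ∎

**Lemma 5.4.** *For small fixed $b>0$, we have $\mathbb P_{\xi^x}[\Theta\le bN^2]\le C(b^2+o(1))\delta_N$.*

*Proof.* Lemma 5.3 gives $\mathbb P[\Theta'\le N^2]\le C\delta_N$. It therefore suffices to prove $\mathbb P[\Theta''\le bN^2]\le Cb^2+o(1)$.

Measure a set of excursions from $\xi^x$ by its rate of occurrence times $w(\xi^x)$. The excursions ending at another point of $\mathcal V$ have measure $\Phi_x$. Apply (4.3) with cutoffs of gradient $O(1/N)$, and use Lemma 4.1. The excursions reaching $\{\eta_x\le N/2\}$ have measure $O(\Phi_x)$. Those reaching $\mathcal M_{1/16}$ have measure $O(\Omega_3)=o(\Phi_x)$.

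Consider an excursion that avoids $\mathcal M_{1/16}$. When $\eta_x$ first falls to $N/2$ or below, $\sigma_{\{x,y\}}<N/16$ for some $y$. This inequality persists while $\eta_x,\eta_y\ge N/8$. Before that period ends, $\sum_uh_{x,y}(u)\eta_u$ must move by $N/5$. During the period its drift is $\operatorname{cap}(x,y)[g(\eta_y)-g(\eta_x)]=O(1/N)$, and its jumps and jump rates are bounded. By the fourth moment martingale inequality, it moves that far within time $bN^2$ with probability at most $Cb^2+o(1)$. The strong Markov property finishes the proof. ∎

### 5.2. Proof of Theorem 3.1

Couple the successive sojourns of $W_N$ with those of the chain with rates $\theta_Nr_N$, using Lemma 5.3. That chain begins at most $1+CT$ sojourns before time $T$ on average. The initial delay $\tau$ costs $C\mathbb E_\eta[\tau]/\theta_N\le C\delta_N$, by Proposition 5.2. So the distance is at most $C(1+T)\delta_N$.

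By Theorem 3.2, changing the rates to $\mathfrak a$ costs $C(1+T)(|\mathfrak b_N|/N+\varrho_N)$. Since $\varrho_N\le C\varepsilon_N$, the upper bounds follow.

Now take any Markov chain started at $x$, with exit rate $q$. If $q<\frac12\sum_y\mathfrak a(x,y)$, the probabilities of no jump before $T$ differ by at least $c_T$. Otherwise the chain jumps before time $b\delta_N$ with probability at least $cb\delta_N$. For small $b$, Lemma 5.4 then gives the lower bound $c_T\delta_N$.

Finally, compare the probabilities of no jump before $T$ for $W_N$ and the limiting chain. Lemma 5.3 and Theorem 3.2 give $\operatorname{dist}_T(\xi^x)\ge c_T|\mathfrak b_N|/N-C_T\varrho_N$. For $\alpha<3$ we have $\varrho_N\asymp\delta_N$, and for $\alpha\ge3$ we have $\varrho_N=o(|\mathfrak b_N|/N)$. In both cases the two lower bounds yield $c_T\varepsilon_N$. ∎

### 5.3. Proof of Corollary 3.4

By Theorem 3.1 and Proposition 5.2, it suffices to bound the probability that $\Psi(\eta(t))\ne Y_N(t)$ for $t\in\theta_NK$.

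Apply (5.2) to the indicator of the complement of $\mathcal E_N^y$, and use Proposition 5.1. A sojourn at $y$ begun at time $s\le t$ is still in progress at time $t$, with $\eta(t)\notin\mathcal E^y_N$, with probability at most
$$C\big[\mu_N(\Delta_N)+\delta_N+e^{-c(t-s)/N^2}\big].$$
Sum this over the sojourns, whose mean number is $O_K(1)$. For each sojourn after the first, the exponential term has mean $O(\delta_N)$ by Lemma 5.3 applied to the preceding sojourn. For the first sojourn, use $\mathbb P_\eta[\tau>t/2]\le C_K\delta_N$. ∎

## 6. Approximation of equilibrium potentials

Throughout the rest of the paper, $\beta=\alpha+1/2$.

### 6.1. Construction on tubes

Fix $E=\{x,y\}$. Write $h=h_{x,y}$, $c_E=\operatorname{cap}(x,y)$, $t=t_E$ and $\sigma=\sigma_E$. Put
$$s=\frac1N\sum_uh(u)\eta_u,\qquad q(u)=\tfrac12\sum_vr(u,v)[h(v)-h(u)]^2 .$$
Let $\phi_E$ vanish on $E$ and satisfy $L_X\phi_E=-q$ off $E$. For a smooth function $U$ on $(0,1)$ define
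$$U^\sharp(\eta)=U(s)+N^{-2}U''(s)\sum_u\phi_E(u)\eta_u,\qquad \mathfrak AU=U''+\alpha\Big(\frac1{1-s}-\frac1s\Big)U'.$$
Fix a small $\epsilon_0>0$. On $\mathcal T^E_{6\epsilon_0}$ we have $s(1-s)\asymp t/N$.

**Lemma 6.1.** *If $|U^{(i)}(s)|\le C[s(1-s)]^{\gamma-i}$ for $1\le i\le4$, then on $\mathcal T^E_{\epsilon_0}$*
$$\mathscr LU^\sharp=c_EN^{-2}\,\mathfrak AU(s)+O(N^{-\gamma}t^{\gamma-3}\sigma).$$

*Proof.* We have $\mathscr Ls=c_EN^{-1}[g(\eta_y)-g(\eta_x)]=O(1/(Nt))$. Taylor's formula gives
$$\mathscr LU^\sharp=U'(s)\mathscr Ls+N^{-2}U''(s)\sum_ug(\eta_u)(q+L_X\phi_E)(u)+O(N^{-\gamma}t^{\gamma-3}).$$
The function $q+L_X\phi_E$ vanishes off $E$, and its $m$-weighted sum is $D(h,h)=c_E$. So the sum over $u$ is $c_E+O(1/t)$. Finally,
$$g(\eta_y)-g(\eta_x)=\frac\alpha N\Big(\frac1{1-s}-\frac1s\Big)+O(\sigma/t^2).\qquad∎$$

We use the profile $V$ and the barrier $\widetilde V=[s(1-s)]^\beta$. Direct calculation gives $\mathfrak AV=0$ and $\mathfrak A\widetilde V=-\frac\beta2[s(1-s)]^{\beta-2}$. Hence, if $\epsilon_0$ is small, on $\mathcal T^E_{\epsilon_0}$ we have
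$$|\mathscr LV^\sharp|\le CN^{-1-\alpha}t^{\alpha-2}\sigma,\qquad \mathscr L\widetilde V^\sharp\le-cN^{-\beta}t^{\beta-2},\qquad \widetilde V^\sharp\asymp(t/N)^\beta. \tag{6.1}$$
We write $V^\sharp_{x,y}$ to show the order of the sites. Then $V^\sharp_{y,x}=1-V^\sharp_{x,y}$.

### 6.2. Global construction

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi^E_\epsilon=\chi(\sigma_E/(\epsilon t_E))$ and $\chi^0_\epsilon=1-\sum_E\chi^E_\epsilon$. Their gradients are at most $C_\epsilon/d$. Define
$$F_x=\chi^0_{\epsilon_0}F^0_x+\sum_{y\in S_\star\setminus\{x\}}\chi^{\{x,y\}}_{\epsilon_0}V^\sharp_{x,y}.$$
Then $F_x=\mathbf h_x$ on $\mathcal V$. Since $V(s)\asymp s^{1+\alpha}$ near $0$,
$$|F_x-F^0_x|+d\,|\nabla F_x|\le C(d/N)^\beta. \tag{6.2}$$

For $\epsilon<\epsilon_0/24$, let $f_x=f_x^\epsilon$ be harmonic in $\mathcal T_{8\epsilon}$ and equal to $F_x$ elsewhere. On $\mathcal T^E_{8\epsilon}$ we have $f_z=0$ for $z\notin E$, and $\sum_{x\in E}f_x=1$.

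**Proposition 6.2.**

1. $|f_x-F_x|\le C\epsilon(d/N)^\beta$, *with $C$ independent of $\epsilon$.*
2. $\sum_{\mathcal R_k\setminus\mathcal T_\epsilon}w|\nabla f_x|^2\le C_\epsilon(k/N)^{1/2}\Omega_3$.
3. $\mathscr D(\mathbf h_x-f_x)\le C_\epsilon\Omega_3$.
4. $\mathscr D(\mathbf h_x-F_x)\le C\varrho_N\Omega_2/N$.

*Proof.* By (6.1), the functions $C\epsilon\widetilde V^\sharp\pm(f_x-F_x)$ are superharmonic in each tube $\mathcal T^E_{8\epsilon}$ and nonnegative on its outer boundary. This gives (1).

For (2), apply (4.4) with a cutoff that equals one on the cells in question. Choose it with gradient $O_\epsilon(1/k)$ and support in $\{d\asymp k\}\setminus\mathcal T_{\epsilon/2}$. By (1), (6.2) and Lemma 4.1(2), the result is at most
$$C_\epsilon k^{-2}(k/N)^{2\beta}\,N^2\Omega_3(k/N)^{3/2-2\alpha}=C_\epsilon(k/N)^{1/2}\Omega_3 .$$
For bounded $k$, no cutoff is needed: (1) and (6.2) bound the gradient directly.

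Let $\psi=\mathbf h_x-f_x$. It vanishes on $\mathcal V$, and $f_x$ is harmonic wherever $\chi^0_\epsilon\ne1$. Therefore
$$\mathscr D(\psi)=-\mathscr D(\chi^0_\epsilon\psi,f_x)\le C_\epsilon\sum_k\sum_{\mathcal R_k\setminus\mathcal T_\epsilon}w\,(|\nabla\psi|+|\psi|/k)\,|\nabla f_x| .$$
By Lemma 4.2 and (2), this is at most $C_\epsilon\mathscr D(\psi)^{1/2}\Omega_3^{1/2}\sum_k(k/N)^{1/4}$. This proves (3).

For (4), fix $\epsilon$ and put $\varphi=f_x-F_x$. Then $\mathscr D(\varphi)=\langle\varphi,\mathscr LF_x\rangle$, and $\varphi$ is supported in the tubes. Apply the Cauchy–Schwarz inequality on each $\mathcal R_k$, together with Lemma 4.2, (6.1) and Lemma 4.1(3). This gives $\mathscr D(\varphi)\le C\varrho_N\Omega_2/N$. Combine this with (3), noting that $\Omega_3=\delta_N\Omega_2/N$. ∎

*Proof of Proposition 5.1.* Fix $\epsilon$. By Lemma 4.2 and Proposition 6.2(3),
$$\sum w|\mathbf h_x-f_x|\le CZ_N^{1/2}N\Omega_3^{1/2}\le C\delta_N\Omega_1 .$$
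Also $|f_x-F^0_x|\le C(d/N)^\beta$, and $\sum w(d/N)^\beta\le CN\Omega_2$ by Lemma 4.1(1). ∎

### 6.3. Proof of Theorem 3.2

By harmonicity,
$$\mathscr D(F_x^*,F_y)=-\Phi_{x,y}+\mathscr D(F_x^*-\mathbf h_x^*,F_y-\mathbf h_y).$$
The last term is $O(\varrho_N\Omega_2/N)$ by Proposition 6.2(4). Cells not contained in $\mathcal T_{\epsilon_0}$ contribute $O(\Omega_3)$ to the left side, by (6.2) and Lemma 4.1(2). In every tube other than that of $E=\{x,y\}$, one of $F_x^*,F_y$ vanishes. It remains to sum $wD(V^{*\sharp},V^\sharp)$ over the cells contained in $\mathcal T^E_{\epsilon_0}$.

For such a cell put $n=\zeta_x+\zeta_y$, $\sigma=N-n$, $p=\zeta_x/n$ and $l=\sum_{u\notin E}h(u)\zeta_u$. Then $s(\zeta+e_u)=p+[l-p\sigma+h(u)]/N$. Up to a term independent of $u$,
$$NV^\sharp_\zeta(u)=V'(p)h(u)+\frac{V''(p)}N\Big[(l-p\sigma)h(u)+\tfrac12h(u)^2+\phi_E(u)\Big]+O(N^{-\alpha}t^{\alpha-2}\sigma^2).$$
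The adjoint function has the analogous expansion. Hence
$$N^2D(V^{*\sharp},V^\sharp)=c_EV'(p)^2+\frac{V'(p)V''(p)}N(A-2c_Ep\sigma)+O(N^{-2\alpha}t^{2\alpha-2}\sigma^2),$$
where $A=O(\sigma)$ depends only on the coordinates outside $E$. Lemma 4.1(3) bounds the total remainder by $C\varrho_N\Omega_2/N$.

Fix the coordinates outside $E$, and let $w_0$ be their weight. Then $w(\zeta)=w_0/(I_\alpha n^{2\alpha}V'(p))$. The range of $\zeta_x$ omits $O(\sigma)$ values at each end of $\{0,\dots,n\}$. We have
$$\int_0^1V'=1,\qquad\int_0^1V''=0,\qquad\int_0^1pV''(p)\,dp=-1 .$$
Since $V''$ has bounded variation and $V'(0)=V'(1)=0$, the Riemann sum for $V'$ has error $O(n^{-2})$. The other two Riemann sums have error $O(n^{-1})$. Thus the sum over $\zeta_x$ equals
$$\frac{c_Ew_0}{I_\alpha n^{2\alpha-1}N^2}\Big[1+\frac{2\sigma}N+O\Big(\frac{\sigma^2}{N^2}\Big)\Big]=\frac{c_Ew_0}{I_\alpha N^{2\alpha+1}}\Big[1+\frac{(2\alpha+1)\sigma}N+O\Big(\frac{\sigma^2}{N^2}\Big)\Big].$$
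The right side is also valid when $\sigma\ge cN$, since it then consists only of an error term. So we may sum over $\{0,\dots,N\}^{S\setminus E}$ and obtain
$$\Phi_{x,y}=\frac{c_E\Omega_2}{I_\alpha N}\Big[1+\frac{(2\alpha+1)(1+\nu_N-2\nu_N^\star)}N+O(\varrho_N)\Big].$$
Divide by the expansion in Lemma 4.1(4), and use $(\nu_N/N)^2\le C\varrho_N$. ∎

## 7. Hitting time of the condensed configurations

We prove Proposition 5.2 by induction on a set of reservoirs.

### 7.1. Open networks

For nonempty $A\subset S_\star$, replace $g(\eta_x)$ by $1$ at each $x\in A$, and allow these coordinates to become negative. We call the sites of $A$ reservoirs. The remaining coordinates $\omega=(\eta_u)_{u\notin A}$ form a Markov chain with the product invariant weight $w$.

Formula (4.1) holds with $f_\omega(u)=f(\omega+e_u)$ for $u\notin A$ and $f_\omega=f(\omega)$ on $A$. The first two arguments in the proof of Lemma 4.2 apply, with particles moved to a reservoir. They give part (1) of that lemma, and
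$$\sum_{|\omega|\le R}wf^2\le CR^2\mathscr D(f)\qquad\text{if }f(0)=0. \tag{7.1}$$

We use the following *change of measure*. Suppose the rates of two dynamics have ratio $1+O(1/R)$ up to a stopping time bounded by $KR^2$. Then their relative densities have bounded second moments. So an event whose probability is bounded below for one dynamics has the same property for the other.

**Lemma 7.1.** *Let the reservoirs have rate $1-b/R$ in place of $1$, where $0\le b\le R/2$. Let $M_t$ be one plus the largest absolute value, up to time $t$, of the martingale parts of the coordinates. Then, with $C$ independent of $b$,*
$$|\omega(t)|\le C\big[(C|\omega(0)|-bt/R)_++M_t\big],\qquad \eta_x(t)\ge\eta_x(0)-CM_t\quad(x\in A).$$

*Proof.* Let $U_t$ vanish on $A$ and solve $-L_X^*U_t=\eta(t)/m$ off $A$. Then $\max U_t\asymp|\omega(t)|$. If $\tilde g$ denotes the vector of current rate factors, the drift of $\eta_v$ is $m(v)L_X^*(\tilde g/m)(v)$. It follows that $U_t(v)$, for $v\notin A$, has drift $1-b/R-g(\eta_v)/m(v)$. This is at most $-b/R$ when $\eta_v\ge1$. It also follows that $\eta_x+\sum_vr^*(x,v)U_t(v)$ is a martingale for $x\in A$.

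The function $\bar U_t=\min\{U_0,(\max U_0-bt/R)_+\}$ is $L_X^*$-superharmonic off $A$. It decreases at speed at most $b/R$. Let $\phi$ vanish on $A$ and solve $-L_X^*\phi=1$ off $A$. Put
$$Z=\sup_{s\le t,\ v\notin A}(U_s-\bar U_s)(v)/\phi(v)\ge0 .$$
If $\eta_v(s)=0$, then $U_s-\bar U_s$ is subharmonic at $v$, so its value there is at most $(1-c)Z\phi(v)$. Over a time interval on which $\eta_v\ge1$, it increases by at most $CM_t$. Hence $Z\le(1-c)Z+CM_t$. Thus $U_t\le\bar U_t+CM_t$, and both claims follow. ∎

**Lemma 7.2.** *Let $z\in S_\star\setminus A$ and $k\ge1$. From $\omega=ke_z$, the network hits $0$ within time $Ck^2$ with probability at least $1/4$.*

*Proof.* Put $n=|S_\star\setminus A|$. For dyadic $j\le k$, the boxes
$$\{k\le\omega_z<k+j,\ \ \omega_u<j\text{ for }u\ne z\}$$
have weights of order $k^{-\alpha}j\Gamma_j^{n-1}$. Compare their successive means as in Lemma 4.2, and bound the last mean by (7.1). This gives
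$$f(ke_z)^2\le\mathfrak r\,\mathscr D(f)\quad\text{if }f(0)=0,\qquad\text{where }\mathfrak r=Ck^{1+\alpha}\Gamma_k^{1-n}. \tag{7.2}$$
We also have $w\{j\le|\omega|<2j\}\le Cj^{1-\alpha}\Gamma_j^{n-1}$.

Let $\tau'$ be the exit time of $\{0<|\omega|<Kk\}$, and let $f$ be the probability of exiting away from $0$. By (4.3), $\mathscr D(f)\le C(Kk)^{-1-\alpha}\Gamma_{Kk}^{n-1}$. So (7.2) gives $f(ke_z)^2\le C/K$. Fix $K$ so that $f(ke_z)\le1/2$.

Starting from $ke_z$, let $w(\omega)\gamma(\omega)$ be the mean time spent at $\omega$ before $\tau'$. Then $\mathscr D(\gamma,f)=f(ke_z)$ for every $f$ supported in the domain. Hence $\max\gamma=\gamma(ke_z)=\mathscr D(\gamma)\le\mathfrak r$.

For $t>0$ we have $\mathscr D((\gamma-t)_+,\gamma\wedge t)\ge0$, because $\gamma\wedge t$ attains its maximum wherever $\gamma>t$. Therefore $\mathscr D(\gamma\wedge t)\le t$. By (7.1),
$$w\{\gamma>t,\ j\le|\omega|<2j\}\le C\min\{j^2/t,\ j^{1-\alpha}\Gamma_j^{n-1}\}.$$
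Integrating over $0<t<\mathfrak r$ gives at most $C_Kj^2[1+\log_+(k/j)]$. Summing over dyadic $j\le Kk$ yields $\mathbb E[\tau']\le C_Kk^2$. Markov's inequality completes the proof. ∎

**Lemma 7.3.** *For each $A$ and $\epsilon>0$ there are $K,p_0>0$ with the following property. If $R\ge1$ and $|\omega(0)|\le R$, then with probability at least $p_0$ the network hits $0$ by time $KR^2$, before any reservoir falls more than $\epsilon R$ below its initial value.*

*Proof.* For bounded $R$, move the particles to $A$ directly. So let $R$ be large.

We first show that the condition on the reservoirs may be dropped. Suppose the statement holds without it. Lemma 7.1 with $b=0$ and Doob's inequality then give the statement for some large value $\epsilon=K_1\ge1$. Given a smaller $\epsilon$, put $R'=\epsilon R/(2K_1)$. Use Lemma 7.1 with $b$ large, up to time $CR^2/b$. With probability at least $1/2$, we reach $|\omega|\le R'$ while no reservoir loses more than $R'$. Change the measure, and then apply the statement with $K_1$ at scale $R'$.

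We now argue by downward induction on $A$. By Lemma 7.1, $|\omega|\le CR$ up to time $R^2$ with probability at least $3/4$. By Lemma 4.2(1), the probability of staying in this region until time $R^2$ without ever emptying $S\setminus S_\star$ is at most $e^{CR-cR^2}$. So with probability at least $1/2$ we reach a state supported on $S_\star\setminus A$, of mass $R_1\le CR$. If $R_1=0$ we are done. This covers the case $A=S_\star$.

Otherwise some $z\in S_\star\setminus A$ holds at least $R_1/\kappa$ particles. Apply the induction hypothesis to $A\cup\{z\}$, at scale $R_1$ and with $\epsilon=1/(2\kappa)$. On the resulting event $g(\eta_z)=1+O(1/R_1)$, so we may change the measure. With probability bounded below, we reach $ke_z$ within time $CR_1^2$. Conservation of mass gives $k\le CR_1$. Lemma 7.2 completes the induction. ∎

### 7.2. Proof of Proposition 5.2

By Lemma 4.2(1), the time needed to empty $S\setminus S_\star$ has tail at most $\mu_N(\eta)^{-1/2}e^{-ct}$. Its mean is therefore $O(N)$. At that time some $x\in S_\star$ holds at least $N/\kappa$ particles. Apply Lemma 7.3 with $A=\{x\}$, $R=N$ and $\epsilon=1/(2\kappa)$, and change the measure. We obtain $\min_\eta\mathbb P_\eta[\tau\le CN^2]\ge c$. The Markov property gives $\mathbb E_\eta[\tau]\le CN^2$.

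Next let $1\le R=N-\eta_x\le N/4$. The same lemma with $\epsilon=1$ shows that, with probability at least $c$, the process hits $\xi^x$ before $N-\eta_x$ exceeds $2R$. Iterating over the scales between $R$ and $N/4$ proves the second assertion. ∎

## 8. The current of the condensate

If $\kappa_\star=2$, stationarity gives $\Phi_{x,y}=\Phi_{y,x}$. So assume $\kappa_\star\ge3$.

### 8.1. Limits on the faces

Write $\varpi(p)=\prod_{u\in B}p_u^{-\alpha}$. We regard gradients on $\Sigma_B$ as elements of $\mathbb R^B$ modulo constants. The weak form of $\mathcal A_BH=0$ is $\int\varpi D_B(\nabla\phi,\nabla H)=0$ for all test functions $\phi$.

A *Whitney disc* in $\Sigma_B$ is a disc whose radius is half the distance from its centre to the boundary. After rescaling such a disc, $\mathcal A_B$ has uniformly bounded coefficients. So the interior gradient estimate [GT] holds on these discs with a uniform constant.

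Call a uniformly bounded sequence $f=f_N$ *admissible* if $\sum_{\mathcal M_\lambda}w|\nabla f|^2\le C_\lambda\Omega_3$ for each $\lambda>0$. By Proposition 6.2(2) and (3), used with small $\epsilon$, the sequence $\mathbf h_x$ is admissible. By part (3), so is $f^\epsilon_x$ for every $\epsilon$.

**Lemma 8.1.** *Along a subsequence, an admissible $f$ has on each $\Sigma_B$ a limit $\bar f\in H^1_{\rm loc}$ and a limiting gradient $\mathbf g\in L^2_{\rm loc}(\Sigma_B;\mathbb R^S/\text{constants})$, whose restriction to $B$ is $\nabla\bar f$. They have the following properties.*

1. *Let $f'$ be admissible with limit $\bar f'$. Let $\mathbf q$ be a continuous $\mathbb R^S$-valued function that vanishes near the edges joining sites of $S_\star$. Then*
$$\frac1{N\Omega_3}\sum_\zeta w\,f'\,D(\mathbf q(\zeta/N),f)\longrightarrow\sum_B\int_{\Sigma_B}\varpi\,\bar f'\,D(\mathbf q,\mathbf g).$$
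*The same holds with the arguments of $D$ interchanged.*
2. $\int\varpi(\bar f^2+|\nabla\bar f|^2)\le C\liminf\Omega_3^{-1}[N^{-2}\|f\|^2+\mathscr D(f)]$.
3. *Suppose $f$ is harmonic wherever $\eta/N$ lies in a fixed neighbourhood of a point of $\Sigma_B$. Near that point, $\mathbf g$ is the harmonic extension of $\nabla\bar f$, and $\mathcal A_B\bar f=0$. The adjoint statement holds as well.*

*Proof.* Put $R=N/\log N$, so that $\Gamma_R/\Gamma_N\to1$. Call a cell $B$-regular if $\zeta_u<R$ for all $u\notin B$. In a cell of $\mathcal M_\lambda$ that is regular for no $B$, a site outside $S_\star$ or a fourth site of $S_\star$ holds at least $R$ particles. As in Lemma 4.1, these cells have total weight $o(N^2\Omega_3)$. By the Cauchy–Schwarz inequality, they do not contribute to (1).

Parametrize the $B$-regular cells by $(\zeta_x,\zeta_y)$ and the coordinates outside $B$. Let $\pi$ be the normalized product weight of the latter. Locally uniformly in $\Sigma_B$, we have $w=(1+o(1))\Omega_3\,\varpi\,\pi$.

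The $\pi$-average of $f$ is therefore locally bounded in the discrete $H^1$ norm. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$. The Poincaré inequality for $\pi$ shows that $f$ differs from this average by $O(R/N)$ in local mean square. Take $\mathbf g$ to be a weak limit of the $\pi$-average of $Nf_\zeta$. Strong convergence of $f'$ and weak convergence of the gradients give (1). Lower semicontinuity gives (2).

For (3), apply (1) with $f'=1$ to the identity $\mathscr D(\phi(\cdot/N),f)=0$, where $\phi$ is smooth on $\mathbb R^S$ and supported near the point. This gives $\int\varpi D((\partial_u\phi)_{u\in S},\mathbf g)=0$. Choosing $\phi=p_v\phi_0$ with $v\notin B$ yields $D(\mathbf 1_v,\mathbf g)=0$. Thus $\mathbf g$ is harmonic off $B$, and the identity becomes the weak form of $\mathcal A_B\bar f=0$. ∎

**Lemma 8.2.** *The functions $H_u$ exist and are unique. On $\Sigma_B$, the limit of $\mathbf h_u$ is $H_u$ for $u\in B$. For $u\in S_\star\setminus B$ it is $H_u:=0$.*

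*Proof.* Let $H$ be a subsequential limit of $\mathbf h_u$. It is bounded and satisfies $\mathcal A_BH=0$. By (6.2), the limit $\bar F_u$ of $F_u$ is Lipschitz on $\overline\Sigma_B$. Its boundary values are $V(p_u)$.

Fix $\epsilon$ and put $\psi=H-\bar f^\epsilon_u$. Proposition 6.2(3), Lemma 4.2 and Lemma 8.1(2) give $\int\varpi(\psi^2+|\nabla\psi|^2)<\infty$. Let $\mathfrak d$ be the distance to the boundary. Since $\varpi\ge c/\mathfrak d$, the function $\psi$ belongs to $H^1(\Sigma_B)$ and has zero trace. Hardy's inequality gives $\int\psi^2/\mathfrak d^2<\infty$. So the averages of $\psi^2$ over Whitney discs tend to zero at the boundary.

Now $|\bar f_u^\epsilon-\bar F_u|\le C\epsilon$ and $|\nabla H|\le C/\mathfrak d$. Averaging over discs of radius $\epsilon\mathfrak d$ shows that $\limsup|H-\bar F_u|\le C\epsilon$ at the boundary. As $\epsilon$ is arbitrary, $H$ has the required boundary values. The maximum principle gives uniqueness. ∎

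### 8.2. The limiting equation

Let $\bar d=1-\max_{u\in B}p_u$.

**Lemma 8.3.** *We have $|H_u-\vartheta(p_u)|\le C\bar d^{\,\beta}$ and $|\nabla H_u|\le C\bar d^{\,\beta-1}$. Label $B=\{x,y,z\}$ in any way, and put $t=p_xp_y$ and $s=\sum_{u\in B}h_{x,y}(u)p_u$. There is $\epsilon_1>0$ such that on $\{p_z\le\epsilon_1t\}$,*
$$H_z+p_z|\nabla H_z|\le Cp_z^\beta,\qquad |H_x-V(s)|\le Cp_zt^{\beta-1}.$$
*Moreover, $27^\alpha/2\le J_B<\infty$.*

*Proof.* For $v\in\{y,z\}$ let $s_v=\sum_{u\in B}h_{v,x}(u)p_u\ge p_v$. Near the vertex $x$,
$$\mathcal A_Bs_v^\beta=\operatorname{cap}(v,x)\,\beta s_v^{\beta-2}\big[\beta-1-\alpha s_v/p_v+\alpha s_v/p_x\big]\le0 .$$
The maximum principle gives $1-H_x\le C(s_y^\beta+s_z^\beta)$ there. This proves the first bound.

Put $\mathfrak m=D_B(\mathbf 1_z,\mathbf 1_z)>0$. On a thin cone $\{p_z\le\epsilon_1t\}$,
$$\mathcal A_Bp_z^\beta=\beta p_z^{\beta-2}[-\mathfrak m/2+O(p_z/t)],\qquad \mathcal A_B(p_zt^{\beta-1})=p_z^{-1}t^{\beta-1}[-\alpha\mathfrak m+O(p_z/t)],$$
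and $\mathcal A_BV(s)=O(t^{\alpha-2}p_z)$. Both $H_z$ and $H_x-V(s)$ vanish on the edge $p_z=0$. Both are $O(t^\beta)$ on the other side of the cone. Comparison with the two barriers gives the stated bounds on $H_z$ and $H_x-V(s)$. The gradient bounds follow on Whitney discs, after decreasing $\epsilon_1$.

The integrand of $J_B$ is therefore $O((tp_z)^{-1/2})$ in such a cone, and $O(\bar d^{-1})$ outside the three cones. So it is integrable.

The map $H=(H_x,H_y)$ is Lipschitz. It restricts to an orientation preserving homeomorphism of the boundary of the triangle. Hence its Jacobian has integral $1/2$. Since $\varpi\ge27^\alpha$, it suffices to show that the Jacobian never vanishes.

Suppose that it vanishes at $p^0$. Then some nonconstant affine function $k$ of $H$ satisfies $k(p^0)=0$ and $\nabla k(p^0)=0$. The function $k$ is analytic. Its lowest homogeneous term has degree at least two and is annihilated by the principal part of $\mathcal A_B$. So there are four short rays from $p^0$ on which $k$ has alternating signs.

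By the maximum principle, every component of $\{k>0\}$ in $\overline\Sigma_B$ meets the boundary. By convexity of the triangle, the boundary part of $\{k>0\}$ is connected. Thus $\{k>0\}$ is connected, and so is $\{k<0\}$. Joining the two positive rays gives a Jordan curve that separates the two negative rays. This is a contradiction. ∎

### 8.3. Proof of Theorem 3.3

Fix a small $\epsilon$, and write $\chi^E,\chi^0$ for $\chi^E_\epsilon,\chi^0_\epsilon$. By (2.1),
$$\mathcal C_N:=\Phi_{x,y}-\Phi_{y,x}=\sum w\,\mathcal K,\qquad \mathcal K=D(f_y^*,\mathbf h_x)-D(f_x^*,\mathbf h_y).$$

**Step 1: removing the tubes.** In the tube of $E$ we have $\mathcal K=D(f_E^*,\mathbf k_E)$, where
$$(f^*_E,\mathbf k_E)=\begin{cases}(f_x^*,\ \sum_{z\ne x,y}\mathbf h_z)&E=\{x,y\},\\ (f_x^*,\ -\mathbf h_y)&x\in E,\ y\notin E,\\ (f_y^*,\ \mathbf h_x)&y\in E,\ x\notin E,\\ (0,0)&\text{otherwise.}\end{cases}$$
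In every case $\mathbf k_E$ involves only sites outside $E$. Since $f^*_E$ is adjoint harmonic on the support of $\chi^E$, we have $\mathscr D(f_E^*,\chi^E\mathbf k_E)=0$. By (4.2),
$$\mathcal C_N=\sum w\chi^0\mathcal K-\sum_E\sum w\Big[\mathbf k_ED(f_E^*,\chi^E)+O(|\nabla\chi^E||\nabla f^*_E||\nabla\mathbf k_E|)\Big].$$
Only cells meeting the complement of $\mathcal T_\epsilon$ occur here.

In the tube of $E$ we have $\mathbf h_z=\mathbf h_z-f_z$ for $z\notin E$. Hence Proposition 6.2(2), (3) and Lemma 4.2 bound the contribution of $\mathcal R_k$ by $C_\epsilon(k/N)^{1/4}\Omega_3$. We may therefore insert the cutoff
$$\iota=1-\sum_{u\in S_\star}\chi\big((1-\eta_u/N)/\lambda\big)$$
at a cost $O_\epsilon(\lambda^{1/4}\Omega_3)$. For fixed $\lambda$, the product rule error is then $o(\Omega_3)$.

**Step 2: passing to the limit.** Put $\phi=\chi^0\iota$. The identities $\mathscr D(\phi f_y^*,\mathbf h_x)=\mathscr D(\phi f_x^*,\mathbf h_y)=0$ and (4.2) move the gradients from $f^*$ to $\phi$. Apply Lemmas 8.1 and 8.2 along a subsequence. Up to an error $O_\epsilon(\lambda^{1/4})$, every limit point of $\mathcal C_N/\Omega_3$ equals
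$$\sum_B\int_{\Sigma_B}\varpi\Big[\bar f_x^*D_B(\nabla\phi,\nabla H_y)-\bar f_y^*D_B(\nabla\phi,\nabla H_x)-\sum_{E\subset B}\iota\,\bar{\mathbf k}_ED_B(\nabla\bar f_E^*,\nabla\chi^E)\Big]. \tag{8.1}$$
If $y\notin B$, then $H_y=\bar f_y^*=0$ on $\Sigma_B$ and the integrand vanishes. The same holds if $x\notin B$. So only the triples $B=\{x,y,z\}$ remain.

Replace $\bar f^*$ by $H$ in the first two terms of (8.1), and integrate by parts. The result is
$$\int\varpi\phi\,[D_B(\nabla H_y,\nabla H_x)-D_B(\nabla H_x,\nabla H_y)]=\mathfrak j(x,y,z)\int\varpi\phi\,\det\frac{\partial(H_x,H_y)}{\partial(p_x,p_y)} .$$
As $\lambda\to0$ and then $\epsilon\to0$, this tends to $\mathfrak j(x,y,z)J_B$.

**Step 3: the boundary terms.** Put $\varphi_u=\bar f_u^*-H_u$. It remains to bound the last term of (8.1) and the integral of
$$\varpi\,[\varphi_xD_B(\nabla\phi,\nabla H_y)-\varphi_yD_B(\nabla\phi,\nabla H_x)]. \tag{8.2}$$
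On the support of $\chi^0\nabla\iota$, we have $|\varphi|\le C\lambda^\beta$, $|\nabla H|\le C\lambda^{\beta-1}$ and $\varpi\le C_\epsilon\lambda^{-2\alpha}$. This set has area $O(\lambda^2)$, so that part contributes $O_\epsilon(\lambda)$.

Now take $E=\{u,u'\}\subset B$, with remaining site $v$, and put $t=p_up_{u'}$. The gradient of $\chi^E$ is supported on the layer $\epsilon t\le p_v\le2\epsilon t$, where it is $O(1/p_v)$. Proposition 6.2(1) and Lemma 8.3 give $|\varphi|\le C\epsilon t^\beta$ on the cone $p_v<8\epsilon t$. The interior estimate for the adjoint equation then gives $|\nabla\bar f_E^*|\le Ct^{\beta-1}$ on the layer. There we also have $|\bar{\mathbf k}_E|\le H_v$ and $\varphi_v=-H_v$.

On the layer, both $\varphi$ and $\nabla H$ sum to zero over the sites of $B$. The expression (8.2) is alternating, so up to sign it is unchanged when $(x,y)$ is replaced by $(u,v)$. By Lemma 8.3, all layer terms are therefore bounded by
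$$C(tp_v)^{-\alpha}\,p_v^{-1}\big[p_v^\beta t^{\beta-1}+\epsilon t^\beta p_v^{\beta-1}\big]\le C(tp_v)^{-1/2},$$
with $C$ independent of $\epsilon$. The integral of this over the layer is $O(\epsilon^{1/2})$.

Let $\lambda\to0$ and then $\epsilon\to0$. We obtain $\mathcal C_N/\Omega_3\to\sum_z\mathfrak j(x,y,z)J_{\{x,y,z\}}$. Since $Z_N\sim\kappa_\star\Omega_1$ and $\Omega_3/\Omega_1=N^{-2\alpha}\Gamma_N^{-2}$, the limit formula follows.

**Step 4: when the limits vanish.** If the trace on $S_\star$ is reversible, so are its traces on triples. Then $\mathfrak j=0$.

Conversely, let $\mathcal G$ be the inverse of $D_{S_\star}$, regarded as a bilinear form on vectors with sum zero. Its restriction to vectors supported on $B$ is the inverse of $D_B$. Fix $o\in S_\star$ and put
$$\gamma(u,v)=\mathcal G(e_u-e_o,e_v-e_o)-\mathcal G(e_v-e_o,e_u-e_o).$$
For $B=\{x,y,z\}$, the matrix $M=(D_B(\mathbf 1_u,\mathbf 1_v))_{u,v\in\{x,y\}}$ has positive determinant. Its inverse has entries $\mathcal G(e_u-e_z,e_v-e_z)$. Comparing the off-diagonal entries gives
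$$\gamma(x,y)+\gamma(y,z)+\gamma(z,x)=\mathfrak j(x,y,z)/\det M .$$

Suppose that all the limits vanish. Multiply them by $\gamma(x,y)$, sum over $x,y$, and symmetrize cyclically. This yields
$$\sum_{x,y,z}J_{\{x,y,z\}}\,\mathfrak j(x,y,z)^2/\det M=0 .$$
Since every $J_B$ is positive, $\mathfrak j=0$. Taking $z=o$ then gives $\gamma=0$. Thus $\mathcal G$ is symmetric, and hence so is $D_{S_\star}$. ∎
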